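\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[square]{natbib}

\DeclareMathOperator{\rk}{rk}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cut}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CI}[1]{\textup{\textsc{Check-Id}(}$#1$\textup{)}}

\title{Identities of the Kauffman Monoids $\mathcal{K}_n$\\ and of the Jones Monoids $\mathcal{J}_n$ for $n\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Identities of $\mathcal{K}_n$ and $\mathcal{J}_n$}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Kitov and Volkov proved that the Kauffman monoids $\K_3$ and $\K_4$ have the same identities, and left open whether other such pairs exist. We show that there are none. We also prove that identity checking is $\mathsf{coNP}$-complete in $\K_n$ and in the Jones monoid $\J_n$ for every $n\ge6$. For $n=5$, it takes polynomial time in $\J_5$, but not in $\K_5$ unless the Exponential Time Hypothesis fails.
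\end{abstract}

\section{Background I: Equational equivalence and identity checking}

This paper compares the identities of different Kauffman monoids and studies how hard it is to recognize them. Only the rudiments of semigroup theory and of computational complexity are presupposed. The present section fixes the vocabulary of identities and surveys earlier work; the monoids are defined in the next one.

Let $X$ be a countably infinite set of \emph{letters} and $X^+$ the semigroup of nonempty \emph{words} over $X$. We write $|w|$ for the length of $w$ and say that $u$ \emph{occurs} in $w$ if $u$ is a contiguous part of $w$. A \emph{substitution} into a semigroup $\mathcal{S}$ is a map $\varphi\colon X\to\mathcal{S}$; it extends to $X^+$, and $w\varphi$ is the \emph{value} of $w$. An \emph{identity} $w\bumpeq w'$ \emph{holds} in $\mathcal{S}$ if $w\varphi=w'\varphi$ for all substitutions $\varphi$, and \emph{fails} otherwise. It is \emph{balanced} if each letter has equally many occurrences on both sides. Semigroups with the same identities are \emph{equationally equivalent}. For a fixed $\mathcal{S}$, the problem \CI{\mathcal{S}} asks whether a given identity $w\bumpeq w'$ holds in $\mathcal{S}$, the size of the input being $|ww'|$.

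The Kauffman monoids form a chain $\K_2\subset\K_3\subset\cdots$, and the Jones monoid $\J_n$ is a finite quotient of $\K_n$. \citet{ACHLV15} showed that the identities of $\K_n$ have no finite basis when $n\ge3$. \citet{Chen20} described the identities of $\K_3$ and placed \CI{\K_3} in $\mathsf{P}$. Our starting point is the theorem of \citet{KV20} that $\K_3$ and $\K_4$ are equationally equivalent, so that \CI{\K_4} is in $\mathsf{P}$ too; they also placed \CI{\J_4} in $\mathsf{P}$. The monoids $\K_4$ and $\K_5$ are not equationally equivalent \citep{Chen20}, and \citet{KV20} end with the question whether any further equivalent pair exists.

Since then, \citet{Sh21} has given a combinatorial description of the identities of $\J_5$, and \citet{KV22} have proved that identity checking is $\mathsf{coNP}$-hard in the twisted Brauer monoids of degree $n\ge5$, the nonplanar counterparts of $\K_n$. The latter result draws its hardness from nonsolvable subgroups. Its method is unavailable for $\K_n$ and $\J_n$, whose subgroups are trivial.

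Our main result (Theorem~\ref{thm:main}) answers the above question: $\K_3$ and $\K_4$ are the only two equationally equivalent Kauffman monoids. The identities that separate $\K_n$ from $\K_{n-1}$ can also encode hard problems, and we obtain the last two columns of the following table (Theorems~\ref{thm:jhard}, \ref{thm:j5}, \ref{thm:khard} and~\ref{thm:k5}).
\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|c|c|c}
 & $n\le4$ & $n=5$ & $n\ge6$\\ \hline
\CI{\J_n} & in $\mathsf{P}$ & in $\mathsf{P}$ & $\mathsf{coNP}$-complete\\
\CI{\K_n} & in $\mathsf{P}$ & not in $\mathsf{P}$ under ETH & $\mathsf{coNP}$-complete
\end{tabular}
\end{center}
Here ETH is the Exponential Time Hypothesis: for some $\delta>0$, no algorithm solves 3-SAT with $v$ variables in time $O(2^{\delta v})$.

We use three known facts about complexity.
\begin{itemize}
\item \textsc{One-in-Three} is $\mathsf{NP}$-complete \citep{Sc78}; see also \citep[Problem LO4]{GJ79}. An instance is a finite set $U$ with a list of 3-element subsets, called \emph{triples}. It is \emph{solvable} if some $T\subseteq U$ contains exactly one element of each triple.
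\item Deciding whether a graph has a clique of size $s$ is $\mathsf{W}[1]$-complete with parameter $s$ \citep{DF95}. Thus, an algorithm with running time $f(s)$ times a polynomial in the size of the graph would give $\mathsf{FPT}=\mathsf{W}[1]$.
\item Under ETH, 3-SAT with $M$ clauses cannot be solved in time $2^{o(M)}$ \citep{IPZ01}.
\end{itemize}

\section{Background II: Diagrams, ranks, and circles}

Let $n\ge2$. Mark points $1,\dots,n$ going up the left side of a rectangle and points $1',\dots,n'$ going up its right side. A \emph{diagram} consists of $n$ noncrossing \emph{wires} inside the rectangle that match these points in pairs, together with finitely many \emph{circles}. Only the matching and the number of circles matter. An \emph{$\ell$-wire} has both ends on the left, an \emph{$r$-wire} has both ends on the right, and the other wires are \emph{$t$-wires}. The product $\xi\eta$ is formed by gluing the right side of $\xi$ to the left side of $\eta$, every closed curve that arises becoming a circle. This defines the \emph{Kauffman monoid} $\K_n$; see \citep{Ka90,BDP02}.

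The identity element $1$ has the horizontal wires $\{p,p'\}$ and no circles. Adding one circle to it gives a central element $c$. The \emph{hook} $h_i$, $1\le i<n$, has the wires $\{i,i+1\}$ and $\{i',(i+1)'\}$, horizontal wires elsewhere, and no circles. The hooks and $c$ generate the monoid $\K_n$. For $m<n$, adding $n-m$ horizontal wires on top embeds $\K_m$ into $\K_n$.

We denote by $\|\xi\|$ the number of circles of $\xi$ and by $\bar\xi$ the result of erasing them. The \emph{Jones monoid} $\J_n$ consists of the diagrams without circles, multiplied by gluing and then erasing. So $\xi\mapsto\bar\xi$ is a homomorphism of $\K_n$ onto $\J_n$, and each substitution $\varphi\colon X\to\K_n$ induces a substitution $\bar\varphi\colon X\to\J_n$. For $\alpha_1,\dots,\alpha_s\in\J_n$, let $\langle\alpha_1,\dots,\alpha_s\rangle$ be the number of circles formed by gluing these diagrams in the given order. Then
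\begin{equation}\label{eq:count}
\|\xi_1\cdots\xi_s\|=\|\xi_1\|+\dots+\|\xi_s\|+\langle\bar\xi_1,\dots,\bar\xi_s\rangle\quad\text{for all }\xi_1,\dots,\xi_s\in\K_n.
\end{equation}

\begin{lemma}\label{lem:conp}
For each $n$, both \CI{\J_n} and \CI{\K_n} are in $\mathsf{coNP}$.
\end{lemma}

\begin{proof}
For the finite monoid $\J_n$ this is clear. An unbalanced identity fails in $\K_n$: send a suitable letter to $c$ and all others to $1$. If $w\bumpeq w'$ is balanced, then by \eqref{eq:count} the number $\|w\varphi\|-\|w'\varphi\|$ depends only on $\bar\varphi$. Hence every failure in $\K_n$ is witnessed by a substitution with values in the finite set $\J_n\cup\{c\}$, and such a witness can be verified in polynomial time.\qed
\end{proof}

The \emph{rank} $\rk\xi$ is the number of $t$-wires of $\xi$. The \emph{left half} of $\xi$ is the set of its $\ell$-wires, and the \emph{right half} is the set of its $r$-wires. We freely use the following immediate consequences of the definitions, in which $\alpha,\beta\in\J_n$.
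\begin{itemize}
\item We have $\rk\alpha\equiv n\pmod2$ and $\rk(\alpha\beta)\le\min\{\rk\alpha,\rk\beta\}$. The only element of rank $n$ in $\J_n$ is $1$.
\item The product $\alpha\beta$ retains the $\ell$-wires of $\alpha$ and the $r$-wires of $\beta$.
\item An element of $\J_n$ is determined by its two halves. Any left half and any right half of equal size belong to some element, and the mirror image of a left half is a right half.
\end{itemize}
Write $\beta\preceq\alpha$ if all $\ell$-wires and $r$-wires of $\alpha$ are wires of $\beta$. Then $\alpha\gamma\alpha\preceq\alpha$ for all $\gamma\in\J_n$, and $\alpha^{s+1}\preceq\alpha^s$ for all $s$. Moreover,
\begin{equation}\label{eq:order}
\beta\preceq\alpha\ \text{ and }\ \rk\beta\ge\rk\alpha\quad\text{imply}\quad\beta=\alpha.
\end{equation}

If $\rk\alpha=2$, there is a unique $\beta\preceq\alpha$ of rank $0$. It results from cutting both $t$-wires and joining the two loose ends on either side. This is the cutting map of \citet{KV20}, and we keep their notation $\beta=\alpha\cut$. They determined its effect on circles for $n=4$; we need a version for all even $n$.

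\begin{lemma}\label{lem:cut}
Let $\alpha_0,\dots,\alpha_{s+1}\in\J_n$, where $\rk\alpha_0=\rk\alpha_{s+1}=0$. If $\rk\alpha_i=2$, then replacing $\alpha_i$ with $\alpha_i\cut$ increases $\langle\alpha_0,\dots,\alpha_{s+1}\rangle$ by $1$.
\end{lemma}

\begin{proof}
Draw the glued picture so that a vertical line through $\alpha_i$ crosses each of its two $t$-wires once and meets nothing else. The outer factors have no $t$-wires, so each $t$-wire of $\alpha_i$ lies on a closed curve. A closed curve crosses the line an even number of times. Therefore both $t$-wires lie on one curve, made of an arc to the left of the line and an arc to the right. Cutting closes these arcs into two circles and affects no other curve.\qed
\end{proof}

\section{Alternating sums and their identities}
\label{sec:sums}

Here we build an identity whose failure in $\K_n$ forces several conditions at once. For $\eps=(\eps_1,\dots,\eps_m)\in\{0,1\}^m$, put $|\eps|:=\eps_1+\dots+\eps_m$. The \emph{alternating sum} of a function $g\colon\{0,1\}^m\to\mathbb{Z}$ is $\sum_\eps(-1)^{|\eps|}g(\eps)$. It vanishes whenever $g$ is independent of one of the coordinates. We first exhibit an alternating sum of circle counts that does not vanish.

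\begin{lemma}\label{lem:nonzero}
Let $\rho\in\{3,4\}$, $m\ge2$, and $\gamma_1,\dots,\gamma_m\in\J_\rho\setminus\{1\}$. There is a diagram $\delta\in\J_\rho$ of rank at most $1$ such that
\begin{equation}\label{eq:nonzero}
\sum_\eps(-1)^{|\eps|}\langle\delta,\gamma_1^{\eps_1},\dots,\gamma_m^{\eps_m},\delta\rangle=\pm2.
\end{equation}
\end{lemma}

\begin{proof}
We compute the sum for an arbitrary $\delta$ of rank at most $1$. If $\rk\gamma_i=2$, then $\rk\delta=0$, and by Lemma~\ref{lem:cut} replacing $\gamma_i$ with $\gamma_i\cut$ adds $\eps_i$ to the circle count indexed by $\eps$. As $m\ge2$, the sum is unchanged. So we may assume that every $\gamma_i$ has rank at most $1$.

Diagrams of rank at most $1$ in $\J_\rho$ have two possible left halves: $\{\{1,2\}\}$ and $\{\{2,3\}\}$ if $\rho=3$, and $\{\{1,2\},\{3,4\}\}$ and $\{\{1,4\},\{2,3\}\}$ if $\rho=4$. Put $L(\gamma):=1$ for the first possibility and $L(\gamma):=-1$ for the second, and define $R(\gamma)$ from the right half in the same way. Inspecting the four combinations gives
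\begin{equation}\label{eq:signs}
\langle\alpha,\beta\rangle=\rho-3+\tfrac12\bigl(1+R(\alpha)L(\beta)\bigr)\quad\text{if }\rk\alpha,\rk\beta\le1.
\end{equation}

A closed curve cannot pass through a diagram with fewer than two $t$-wires. Hence each circle is formed by two consecutive nonidentity factors. Setting $\gamma_0=\gamma_{m+1}:=\delta$ and $\eps_0=\eps_{m+1}:=1$, we get
\[
\langle\delta,\gamma_1^{\eps_1},\dots,\gamma_m^{\eps_m},\delta\rangle=\sum_{0\le i<j\le m+1}\langle\gamma_i,\gamma_j\rangle\,\eps_i\eps_j\prod_{i<t<j}(1-\eps_t).
\]
Summands with $i\ge2$ are independent of $\eps_1$, and those with $j<m$ are independent of $\eps_m$. Each of the remaining four is supported on a single vector $\eps$. By \eqref{eq:signs}, the sum in \eqref{eq:nonzero} is therefore
\begin{multline*}
\langle\delta,\delta\rangle-\langle\gamma_1,\delta\rangle-\langle\delta,\gamma_m\rangle+\langle\gamma_1,\gamma_m\rangle\\
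=\tfrac12\bigl(R(\delta)-R(\gamma_1)\bigr)\bigl(L(\delta)-L(\gamma_m)\bigr).
\end{multline*}
Choose $\delta$ with $R(\delta)=-R(\gamma_1)$ and $L(\delta)=-L(\gamma_m)$.\qed
\end{proof}

Now fix $n\ge5$ and write
\begin{equation}\label{eq:k}
n=2k+\rho,\quad\text{where }\rho\in\{3,4\}\text{ and }k\ge1.
\end{equation}
We call a pair $(\alpha,\beta)$ of elements of $\J_n$
\begin{itemize}
\item \emph{inert} if either $\beta=\alpha$, or $\rk\alpha=2$ and $\beta=\alpha\cut$;
\item \emph{active} if $\rk\alpha=\rho$ and $\rk\beta<\rho$.
\end{itemize}

The next construction uses two familiar devices. One is Prouhet's splitting of binary vectors by parity. The other is a word whose value always lies in the minimal ideal of the subsemigroup generated by its arguments; such words were applied to identity checking by \citet{AVG09}.

\begin{proposition}\label{prop:and}
Given $m\ge2$ pairs of words $(u_1,v_1),\dots,(u_m,v_m)$, one can construct an identity $P\bumpeq Q$ with the following properties.
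\begin{itemize}
\item[\emph{(a)}] If $P\varphi\ne Q\varphi$ for a substitution $\varphi\colon X\to\K_n$, then none of the pairs $(u_i\bar\varphi,v_i\bar\varphi)$ is inert.
\item[\emph{(b)}] If some substitution $\psi\colon X\to\J_n$ makes all the pairs $(u_i\psi,v_i\psi)$ active, then $P\bumpeq Q$ fails in $\K_n$.
\end{itemize}
For fixed $n$, the construction takes time polynomial in $2^m$ and the total length of the given words.
\end{proposition}

\begin{proof}
Take new letters $z,z_0,\dots,z_m$, and call these letters and the words $u_i,v_i$ \emph{blocks}. List all products of at most $|\J_n|$ blocks, concatenate the list, and attach $z$ at both ends. Denote the resulting word by $E$. Put $w_{i,0}:=u_i$ and $w_{i,1}:=v_i$, and for $\eps\in\{0,1\}^m$ let
\[
V_\eps:=z_0\,w_{1,\eps_1}\,z_1\,w_{2,\eps_2}\cdots z_{m-1}\,w_{m,\eps_m}\,z_m.
\]
With the factors taken in any order, define
\[
P:=E\prod_{|\eps|\text{ even}}(V_\eps E),\qquad Q:=E\prod_{|\eps|\text{ odd}}(V_\eps E).
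\]
There are $3m+2$ blocks and $|\J_n|$ is a constant, so the time bound holds.

Consider any $\varphi\colon X\to\K_n$. Let $\eta:=E\varphi$, and let $\mathcal{S}$ be the subsemigroup of $\J_n$ generated by the values of the blocks under $\bar\varphi$. Each element of $\mathcal{S}$ is a product of at most $|\J_n|$ generators, hence the value of a word that occurs in $E$. So $\bar\eta$ has the least rank in $\mathcal{S}$, and \eqref{eq:order} gives $(EV_\eps E)\bar\varphi=\bar\eta$. Thus,
\[
(EV_\eps E)\varphi=c^{\lambda(\eps)}\eta,\quad\text{where }\lambda(\eps):=\|(EV_\eps E)\varphi\|-\|\eta\|\ge0.
\]
Applying this repeatedly, we find that $P\varphi=c^a\eta$ and $Q\varphi=c^b\eta$, where $a$ and $b$ are the sums of $\lambda(\eps)$ over the vectors with $|\eps|$ even and odd, respectively. Consequently, $P\varphi=Q\varphi$ if and only if the number
\[
\Delta(\varphi):=\sum_\eps(-1)^{|\eps|}\|(EV_\eps E)\varphi\|
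\]
is zero.

\smallskip

(a) Suppose that $(\alpha,\beta):=(u_i\bar\varphi,v_i\bar\varphi)$ is inert. Fix the coordinates of $\eps$ other than $\eps_i$ and write $(EV_\eps E)\varphi=\xi\cdot w_{i,\eps_i}\varphi\cdot\zeta$, where both $\xi$ and $\zeta$ have $\eta$ as a factor. By \eqref{eq:count}, switching $\eps_i$ from $0$ to $1$ changes the number of circles by
\[
\bigl(\|v_i\varphi\|-\|u_i\varphi\|\bigr)+\bigl(\langle\bar\xi,\beta,\bar\zeta\rangle-\langle\bar\xi,\alpha,\bar\zeta\rangle\bigr).
\]
If $\beta=\alpha$, the second bracket is $0$. Otherwise $\beta=\alpha\cut$ is an element of rank $0$ in $\mathcal{S}$. Then $\eta$, $\xi$ and $\zeta$ have rank $0$, and the second bracket is $1$ by Lemma~\ref{lem:cut}. In either case the change is independent of the other $m-1\ge1$ coordinates, whence $\Delta(\varphi)=0$.

\smallskip

(b) For $\gamma\in\J_\rho$, let $\gamma^+\in\J_n$ be obtained from $\gamma$ by adding the $k$ $\ell$-wires $\{\rho+1,\rho+2\},\dots,\{n-1,n\}$ and their mirror images. The diagrams $\gamma^+$ are precisely those $\beta\in\J_n$ with $\beta\preceq1^+$.

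Put $\alpha_i:=u_i\psi$ and $\beta_i:=v_i\psi$. Since $\rk\alpha_i=\rho=\rk1^+$, there are $\sigma_i,\tau_i\in\J_n$ such that
\begin{itemize}
\item $\sigma_i$ has the left half of $1^+$, and its right half mirrors the left half of $\alpha_i$;
\item $\tau_i$ has the right half of $1^+$, and its left half mirrors the right half of $\alpha_i$.
\end{itemize}
In $\J_n$ we have $\sigma_i\alpha_i\tau_i=1^+$ and $\sigma_i\beta_i\tau_i\preceq1^+$. As $\rk\beta_i<\rho$, it follows that $\sigma_i\beta_i\tau_i=\gamma_i^+$ for some $\gamma_i\in\J_\rho\setminus\{1\}$. Choose $\delta$ for $\gamma_1,\dots,\gamma_m$ by Lemma~\ref{lem:nonzero}.

Regard $\J_n$ as a subset of $\K_n$, and take all further products in $\K_n$. Let $\varphi\colon X\to\K_n$ agree with $\psi$ except on the new letters, where
\[
z\varphi:=\delta^+,\quad z_0\varphi:=\sigma_1,\quad z_i\varphi:=\tau_i\sigma_{i+1}\ \ (0<i<m),\quad z_m\varphi:=\tau_m.
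\]
Then $V_\eps\varphi$ is the product over $i=1,\dots,m$ of the elements
\[
\sigma_i\cdot w_{i,\eps_i}\varphi\cdot\tau_i=c^{g_i(\eps_i)}(\gamma_i^{\eps_i})^+,
\]
where the exponent $g_i(\eps_i)$ depends only on $i$ and $\eps_i$. The word $E$ starts and ends with $z$, and $\delta^+$ has the least rank in $\J_n$, so $\bar\eta=\delta^+$ by \eqref{eq:order}. The added wires form $k$ circles at each junction of two factors. Hence \eqref{eq:count} yields
\[
\|(EV_\eps E)\varphi\|=2\|\eta\|+\sum_{i=1}^mg_i(\eps_i)+k(m+1)+\langle\delta,\gamma_1^{\eps_1},\dots,\gamma_m^{\eps_m},\delta\rangle.
\]
Since $m\ge2$, only the last term contributes to the alternating sum, and $\Delta(\varphi)=\pm2$.\qed
\end{proof}

\section{Structure and identities of $\J_n$}
\label{sec:jones}

To apply Proposition~\ref{prop:and}, we need to know how diagrams of rank $n-2$ multiply. This information already suffices to settle identity checking in Jones monoids, so we treat them first.

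For $1\le i,j<n$, let $[i,j]$ be the element of $\J_n$ whose only $\ell$-wire is $\{i,i+1\}$ and whose only $r$-wire is $\{j',(j+1)'\}$. These are all the elements of rank $n-2$, and $[i,i]=h_i$.

\begin{lemma}\label{lem:top}
In $\J_n$, the product $[i_1,j_1]\cdots[i_s,j_s]$ equals $[i_1,j_s]$ if $|j_t-i_{t+1}|\le1$ for all $t<s$. Otherwise its rank is at most $n-4$.
\end{lemma}

\begin{proof}
It suffices to consider $s=2$. The $r$-wire of the first factor and the $\ell$-wire of the second form a circle if $j_1=i_2$, and a zigzag within a $t$-wire if $|j_1-i_2|=1$. No new $\ell$-wire or $r$-wire appears in these cases. If $|j_1-i_2|\ge2$, the $\ell$-wire of the second factor joins two $t$-wires of the first, and the rank drops.\qed
\end{proof}

\begin{lemma}\label{lem:powers}
Let $s\ge1$.
\begin{itemize}
\item[\emph{(a)}] The rank of $[i,j]^s$ is $n-2\min\bigl\{s,\lfloor|i-j|/2\rfloor+1\bigr\}$. In particular, $[i,j]^{s+1}\ne[i,j]^s$ in $\J_n$ if and only if $|i-j|\ge2s$.
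\item[\emph{(b)}] If $\alpha^{s+1}\ne\alpha^s$ in $\J_n$, then $n>\rk\alpha>\rk\alpha^2>\dots>\rk\alpha^{s+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:order}, consecutive powers of equal rank coincide, and then all higher powers coincide with them. This proves (b) and reduces (a) to the rank formula.

By symmetry, assume that $i\le j$. Outside the band of points numbered $i,\dots,j+1$, the wires of $[i,j]$ are horizontal. Inside it, the $t$-wires join $p$ to $(p-2)'$. Induction on $s$ shows that, as long as $2s\le j-i+2$, the wires of $[i,j]^s$ in the band are
\begin{align*}
&\{i+2t,\,i+2t+1\},\ \{(j-2t)',(j-2t+1)'\}&&\text{for }0\le t<s,\\
&\{p,(p-2s)'\}&&\text{for }i+2s\le p\le j+1.
\end{align*}
So the rank is $n-2s$ for $s\le\lfloor(j-i)/2\rfloor+1$. At the last such $s$, at most one $t$-wire remains in the band, and by parity the rank cannot drop further.\qed
\end{proof}

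Given an instance of \textsc{One-in-Three}, view the elements of $U$ as letters, and take further letters $q$ and $\tilde x$ for $x\in U$. Put
\begin{equation}\label{eq:W}
W:=q\prod_{x\in U}(x\,\tilde x\,q\,\tilde x\,x\,q)\prod_{\text{triples }\{x,y,z\}}(x\,y\,z\,q).
\end{equation}
The idea of expressing `exactly one' by a product that avoids an ideal comes from work on the six-element Brandt monoid; see \citep{BMMTT00,Se05,Kl09}.

\begin{lemma}\label{lem:W}
Let $n\ge6$.
\begin{itemize}
\item[\emph{(a)}] If the instance is solvable, then $q\psi=W\psi=[n-1,1]$ for some $\psi\colon X\to\J_n$.
\item[\emph{(b)}] If some $\psi\colon X\to\J_n$ satisfies $\rk W\psi=n-2$ and $q\psi=[i,j]$ with $|i-j|\ge4$, then the instance is solvable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $T$ be a solution. Send $q$ to $[n-1,1]$. For $x\in T$, send $x$ to $[1,n-1]$ and $\tilde x$ to $1$; for $x\notin T$, do the opposite. The nonidentity factors of $W\psi$ alternate between $[n-1,1]$ and $[1,n-1]$, and Lemma~\ref{lem:top} applies.

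(b) Every word that occurs in $W$ has a value of rank at least $n-2$. Let $T:=\{x\in U\mid x\psi\ne1\}$ and write $x\psi=[l_x,r_x]$ for $x\in T$. Since $qx$ and $xq$ occur in $W$, Lemma~\ref{lem:top} gives $|j-l_x|\le1$ and $|r_x-i|\le1$. Hence $|r_x-l_y|\ge2$ for all $x,y\in T$. For each triple $\{x,y,z\}$, the word $qxyzq$ occurs in $W$. By Lemma~\ref{lem:top} again, the last inequality prevents the triple from having two or more elements in $T$, while $|i-j|\ge2$ prevents it from having none.\qed
\end{proof}

\begin{theorem}\label{thm:jhard}
For every $n\ge6$, the problem \CI{\J_n} is $\mathsf{coNP}$-complete.
\end{theorem}

\begin{proof}
Let $s:=\lfloor n/2\rfloor-1\ge2$, and let $H$ be obtained from $W$ by substituting $W$ itself for $q$. We show that $H^s\bumpeq H^{s+1}$ fails in $\J_n$ exactly when the instance is solvable. With Lemma~\ref{lem:conp}, this proves the theorem.

If the instance is solvable, the substitution of Lemma~\ref{lem:W}(a) gives $H\psi=[n-1,1]$. As $n-2\ge2s$, the identity fails by Lemma~\ref{lem:powers}(a).

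Conversely, let the identity fail under $\psi$. Lemma~\ref{lem:powers}(b) gives $n>\rk H\psi\ge2s\ge n-3$, so $H\psi=[i,j]$ for some $i,j$. By Lemma~\ref{lem:powers}(a), $|i-j|\ge2s\ge4$. The words $W$ and $H$ involve the same letters, so $W\psi\ne1$. Since $H$ starts and ends with $W$, we have $H\psi\preceq W\psi$, whence $W\psi=[i,j]$ by \eqref{eq:order}. Now apply Lemma~\ref{lem:W}(b) to the substitution that sends $q$ to $W\psi$ and agrees with $\psi$ elsewhere.\qed
\end{proof}

The bound $n\ge6$ cannot be lowered unless $\mathsf{P}=\mathsf{NP}$. The reason is that in $\J_5$ each index is within distance $1$ of the two adjacent indices $2$ and $3$, taken as a set.

\begin{lemma}\label{lem:extension}
Given two possibly empty words $u,u'$ and values in $\J_5$ for some letters, one can decide in polynomial time whether these values extend to a substitution $\psi$ with $\rk u\psi\ge3$ and $\rk u'\psi\ge3$.
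\end{lemma}

\begin{proof}
Call the letters with given values \emph{fixed} and the others \emph{free}. Reject if a fixed letter of $uu'$ has a value of rank $1$, and delete the fixed letters with value $1$. Say that $[i,j]$ \emph{suits} a free letter $x$ if, for each fixed letter $a$ with value $[l,r]$, we have $|r-i|\le1$ whenever $ax$ occurs in one of the current words, and $|j-l|\le1$ whenever $xa$ does. By Lemma~\ref{lem:top}, a free letter that nothing suits must have value $1$ in every solution. Deleting all its occurrences therefore does not change the answer. Repeat such deletions for as long as possible.

If now two adjacent fixed letters have a product of rank $1$, reject. Otherwise a solution exists. Indeed, choose for each remaining free letter a diagram $[i,j]$ that suits it, and replace each index $1$ in it by $2$ and each index $4$ by $3$. The diagram still suits the letter, because an element of $\{1,2,3,4\}$ within distance $1$ of $1$ (of $4$) is within distance $1$ of $2$ (of $3$). All indices of free letters now lie in $\{2,3\}$, so adjacent free letters also meet the condition of Lemma~\ref{lem:top}.\qed
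\end{proof}

\begin{theorem}\label{thm:j5}
The problem \CI{\J_5} is solvable in polynomial time.
\end{theorem}

\begin{proof}
An identity $w\bumpeq w'$ fails if and only if, for some $\psi$, the diagrams $w\psi$ and $w'\psi$ differ in their left halves or in their right halves. By symmetry, it suffices to test the first possibility.

Let $u$ be the longest, possibly empty, prefix of $w$ with $\rk u\psi\ge3$. If $u\ne w$, let $x$ be the next letter. The \emph{record} of $\psi$ on $w$ consists of
\begin{itemize}
\item the length of $u$, and the value $x\psi$ if $u\ne w$;
\item the first and the last position in $u$ holding a letter with value other than $1$, together with these two values of rank $3$, if such positions exist.
\end{itemize}
By Lemma~\ref{lem:top}, the record determines $u\psi$. It therefore determines the left half of $w\psi$: either $w=u$, or $(ux)\psi$ has the least possible rank $1$ and so has the same left half as $w\psi$.

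There are $O(|w|^3)$ candidates for a record. Discard those with $u\ne w$ for which the computed value of $ux$ has rank greater than $1$. Each remaining candidate prescribes the values of some letters: the values it lists, and the value $1$ for the letters of $u$ before the first or after the last marked position (for all letters of $u$ if no position is marked). A substitution $\psi$ has this record if and only if it takes the prescribed values and $\rk u\psi\ge3$.

Run through all pairs of candidates, one for $w$ and one for $w'$, that have consistent prescriptions and determine different left halves. For each pair, Lemma~\ref{lem:extension} decides whether a single substitution has both records.\qed
\end{proof}

\section{Frames and identities of $\K_n$}
\label{sec:kauffman}

We return to $n=2k+\rho\ge5$ as in \eqref{eq:k}. Call an element of $\J_n$ \emph{long} if it has the form $[i,j]$ with $|i-j|\ge2k$. The next lemma shows that Proposition~\ref{prop:and} can force any number of words to have long values.

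\begin{lemma}\label{lem:long}
For $\alpha\in\J_n$, the pair $(\alpha^k,\alpha^{k+1})$ is active if $\alpha$ is long, and inert otherwise.
\end{lemma}

\begin{proof}
If $\alpha$ is long, the two powers have ranks $\rho$ and $\rho-2$ by Lemma~\ref{lem:powers}(a). Suppose that $\alpha$ is not long and $\alpha^{k+1}\ne\alpha^k$. Then $\alpha\ne1$, and $\rk\alpha\ne n-2$ by Lemma~\ref{lem:powers}(a). So $\rk\alpha\le n-4$, and Lemma~\ref{lem:powers}(b) gives
\[
\rk\alpha^{k+1}<\rk\alpha^k\le n-4-2(k-1)=\rho-2\le2.
\]
By parity, $\rk\alpha^k=2$ and $\rk\alpha^{k+1}=0$. As $\alpha^{k+1}\preceq\alpha^k$, we get $\alpha^{k+1}=\alpha^k\cut$.\qed
\end{proof}

We now use longness to pin down all the hooks. Take letters $a_1,\dots,a_{n-1}$, and for $1\le t<n$ put
\[
A_t:=(a_ta_{t-1}\cdots a_1)(a_1a_2\cdots a_{n-1})(a_{n-1}a_{n-2}\cdots a_t).
\]
The \emph{frame words} are
\[
F_i:=A_i^2A_{i+1}^2\cdots A_{i+2k}^2\quad\text{and}\quad F'_i:=A_{i+2k}^2\cdots A_{i+1}^2A_i^2,
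\]
where $1\le i\le n-1-2k=\rho-1$. There are four of them for odd $n$ and six for even $n$.

\begin{proposition}\label{prop:frame}
Let $\psi\colon X\to\J_n$ be a substitution.
\begin{itemize}
\item[\emph{(a)}] If $a_t\psi=h_t$ for all $t$, then $A_t\psi=h_t$ for all $t$, and all frame words have long values.
\item[\emph{(b)}] If all frame words have long values, then either $A_t\psi=h_t$ for all $t$, or $A_t\psi=h_{n-t}$ for all $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:top}.

For (b), note that $A_t$ involves all the letters $a_1,\dots,a_{n-1}$. Hence $A_t\psi=1$ would force $F_1\psi=1$, which is not long. Since $A_t$ occurs in a frame word, its value thus has rank $n-2$, say $A_t\psi=[l_t,r_t]$.

Fix $i$ with $1\le i\le\rho-1$ and put $j:=i+2k$. Lemma~\ref{lem:top} shows that $F_i\psi=[l_i,r_j]$ and $F'_i\psi=[l_j,r_i]$, that $|r_t-l_t|\le1$ for $i\le t\le j$, and that
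\begin{equation}\label{eq:steps}
|l_{t+1}-r_t|\le1\quad\text{and}\quad|r_{t+1}-l_t|\le1\quad\text{for }i\le t<j.
\end{equation}
The numbers $r_j-l_i$ and $l_j-r_i$ have absolute value at least $2k\ge2$. Their difference $(r_j-l_j)+(r_i-l_i)$ has absolute value at most $2$. So they have the same sign $\theta\in\{1,-1\}$. Consider the equality
\[
(r_j-l_i)+(l_j-r_i)=\sum_{t=i}^{j-1}(l_{t+1}-r_t)+\sum_{t=i}^{j-1}(r_{t+1}-l_t).
\]
Its left side has absolute value at least $4k$, and its right side has $4k$ summands, each bounded by \eqref{eq:steps}. Therefore every summand equals $\theta$, and $r_j-l_i=2k\theta$.

In particular, $r_{t+2}=l_{t+1}+\theta=r_t+2\theta$ for $i\le t\le j-2$. Hence $r_j=r_i+2k\theta$, and so $l_i=r_i$. By induction,
\[
l_t=r_t=l_i+(t-i)\theta\quad\text{for }i\le t\le j.
\]
The intervals $\{i,\dots,i+2k\}$ cover $\{1,\dots,n-1\}$, and consecutive ones share at least two points. So $\theta$ does not depend on $i$. The numbers $l_1,\dots,l_{n-1}$ thus form an arithmetic progression with difference $\pm1$ inside $\{1,\dots,n-1\}$. This leaves only $l_t=t$ for all $t$, or $l_t=n-t$ for all $t$.\qed
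\end{proof}

By the \emph{frame pairs} we mean the pairs $(F^k,F^{k+1})$, where $F$ is a frame word. We have now collected everything needed for the main result.

\begin{theorem}\label{thm:main}
For every $n\ge5$, there is an identity that fails in $\K_n$ but holds in each subsemigroup of $\K_n$ whose image in $\J_n$ omits at least one hook. Consequently, for $2\le m<n$, the monoids $\K_m$ and $\K_n$ are equationally equivalent if and only if $m=3$ and $n=4$.
\end{theorem}

\begin{proof}
Let $P\bumpeq Q$ be the identity that Proposition~\ref{prop:and} builds from the frame pairs. By Proposition~\ref{prop:frame}(a) and Lemma~\ref{lem:long}, the substitution $a_t\mapsto h_t$ makes all these pairs active. So the identity fails in $\K_n$.

Suppose that $P\varphi\ne Q\varphi$ for a substitution $\varphi$ into a subsemigroup $\mathcal{S}$ of $\K_n$. By Proposition~\ref{prop:and}(a) and Lemma~\ref{lem:long}, all frame words have long values under $\bar\varphi$. By Proposition~\ref{prop:frame}(b), every hook is one of the elements $A_t\bar\varphi$ and so lies in the image of $\mathcal{S}$. This proves the first claim.

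If $m<n$, every diagram in the copy of $\K_m$ inside $\K_n$ has the wire $\{n,n'\}$, so the image of this copy omits $h_{n-1}$. Thus, $\K_m$ and $\K_n$ are not equationally equivalent when $n\ge5$. The monoid $\K_2$ is commutative, while $h_1h_2\ne h_2h_1$ in $\K_3$ and $\K_4$. Finally, the equivalence of $\K_3$ and $\K_4$ is the main theorem of \citet{KV20}.\qed
\end{proof}

\begin{corollary}
For $n\ge5$, a submonoid $\mathcal{M}$ of $\K_n$ is equationally equivalent to $\K_n$ if and only if erasing circles maps $\mathcal{M}$ onto $\J_n$.
\end{corollary}

\begin{proof}
The hooks generate the monoid $\J_n$, so necessity follows from Theorem~\ref{thm:main}. Let $\mathcal{M}$ map onto $\J_n$ and satisfy $w\bumpeq w'$. Then $\mathcal{M}$ contains $1$ and an element $c^sh_1$, whose powers are distinct; hence the identity is balanced. By \eqref{eq:count}, whether $w\varphi=w'\varphi$ depends only on $\bar\varphi$. Every $\bar\varphi$ is induced by a substitution into $\mathcal{M}$, so the identity holds in $\K_n$.\qed
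\end{proof}

Once the frame pairs are present, the words $A_t$ act as names for the hooks. Further pairs can then encode a computational problem.

\begin{theorem}\label{thm:khard}
For every $n\ge6$, the problem \CI{\K_n} is $\mathsf{coNP}$-complete. It remains $\mathsf{coNP}$-hard when restricted to identities that hold in $\K_{n-1}$.
\end{theorem}

\begin{proof}
Membership in $\mathsf{coNP}$ is Lemma~\ref{lem:conp}. Given an instance of \textsc{One-in-Three}, form the word $W$ of \eqref{eq:W} on letters other than $a_1,\dots,a_{n-1}$. Let $G$ be obtained from $W$ by substituting $B:=A_{n-1}A_{n-2}\cdots A_1$ for $q$. Apply Proposition~\ref{prop:and} to the frame pairs and the pair $(G^k,G^{k+1})$. There are at most seven pairs, so the identity $P\bumpeq Q$ is built in polynomial time. It holds in $\K_{n-1}$ by the argument of Theorem~\ref{thm:main}.

Suppose that the instance is solvable. Send $a_t$ to $h_t$ for all $t$, so that $B$ has value $[n-1,1]$ in $\J_n$, and give the letters $x,\tilde x$ their values from Lemma~\ref{lem:W}(a). Then $G$ has the long value $[n-1,1]$. All pairs are active, and $P\bumpeq Q$ fails in $\K_n$.

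Conversely, let $P\varphi\ne Q\varphi$. No pair is inert under $\bar\varphi$, so $G$ and the frame words have long values. By Proposition~\ref{prop:frame}(b), $B\bar\varphi$ is $[n-1,1]$ or $[1,n-1]$. As $n-2\ge4$, Lemma~\ref{lem:W}(b), applied with $q\mapsto B\bar\varphi$, shows that the instance is solvable.\qed
\end{proof}

For $n=5$, Lemma~\ref{lem:W} is not available, and we let the number of pairs grow instead. Deriving a quasipolynomial lower bound from conjunctions of exponential length is a strategy used by \citet{IKK20} for modular circuits and by \citet{We20} for solvable groups.

Let $\Gamma$ be a graph whose vertex set $Y$ is partitioned into nonempty parts $Y_1,\dots,Y_s$. An \emph{independent transversal} of $\Gamma$ is a set of pairwise nonadjacent vertices that meets every part.

\begin{proposition}\label{prop:transversal}
In time polynomial in $2^s$ and $|Y|$, one can construct an identity that fails in $\K_5$ if and only if $\Gamma$ has an independent transversal.
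\end{proposition}

\begin{proof}
Here $k=1$ and $\rho=3$. View the vertices as letters other than $a_1,\dots,a_4$, and put
\begin{align*}
G&:=\prod_{x\in Y}(A_1\,x\,A_2\,x\,A_3A_2)\cdot\prod_{\text{edges }\{x,y\}}(A_1\,x\,y\,A_3A_2)\cdot A_1A_2A_3,\\
D_i&:=\prod_{x\in Y_i}(A_1\,x\,A_3A_2)\cdot A_1\qquad(1\le i\le s).
\end{align*}
Let $P\bumpeq Q$ be built by Proposition~\ref{prop:and} from $s+5$ pairs: the four frame pairs, $(G,G^2)$, and $(A_1,D_1),\dots,(A_1,D_s)$.

Let $I$ be an independent transversal. Define $\psi\colon X\to\J_5$ by sending $a_t$ to $h_t$, the vertices in $I$ to $1$, and all other letters to $h_2$. Each edge has an end outside $I$, so Lemma~\ref{lem:top} gives $G\psi=[1,3]$, which is long. Each part meets $I$, so $D_i\psi$ has the factor $h_1h_3$ and is of rank $1$, whereas $\rk A_1\psi=3$. All pairs are active, and the identity fails.

Conversely, let $P\varphi\ne Q\varphi$. No pair is inert under $\bar\varphi$, so $G$ and the frame words have long values. Turning diagrams upside down is an automorphism of $\K_5$ that swaps $h_t$ and $h_{5-t}$. By Proposition~\ref{prop:frame}(b), we may therefore assume that $A_t\bar\varphi=h_t$ for all $t$. Put $I:=\{x\in Y\mid x\bar\varphi=1\}$. If both ends of an edge were in $I$, then $G\bar\varphi$ would have the factor $h_1h_3$, contrary to $\rk G\bar\varphi=3$. So $I$ is independent.

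Suppose that $I$ misses some $Y_i$. For $x\in Y_i$, the words $A_1x$ and $xA_3$ occur in $G$, so $x\bar\varphi$, $h_1\cdot x\bar\varphi$ and $x\bar\varphi\cdot h_3$ all have rank $3$. Lemma~\ref{lem:top} then gives $D_i\bar\varphi=h_1=A_1\bar\varphi$. This makes the pair $(A_1,D_i)$ inert, a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:k5}
If \CI{\K_5} is in $\mathsf{P}$, then $\mathsf{FPT}=\mathsf{W}[1]$. Under ETH, no algorithm solves \CI{\K_5} in time $N^{o(\log N)}$, where $N$ is the size of the identity.
\end{theorem}

\begin{proof}
Given a graph and a number $s$, let $Y_1,\dots,Y_s$ be copies of its vertex set. Join two vertices from different copies when their originals are equal or nonadjacent. An independent transversal exists exactly when the given graph has a clique of size $s$. By Proposition~\ref{prop:transversal}, a polynomial time algorithm for \CI{\K_5} would detect such cliques in time $2^{O(s)}$ times a polynomial. This proves the first claim.

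Now take a 3-SAT formula with $M$ clauses, and split the clauses into $s\le\lceil\sqrt M\rceil$ groups of size at most $\lceil\sqrt M\rceil$. Let $Y_i$ consist of the assignments to the variables of the $i$-th group that satisfy this group; if there are none, the formula is unsatisfiable. In the disjoint union of the sets $Y_i$, join two assignments when they disagree on a variable. The resulting graph has $2^{O(\sqrt M)}$ vertices, and it has an independent transversal exactly when the formula is satisfiable. Proposition~\ref{prop:transversal} produces an identity in time $2^{O(\sqrt M)}$, so its size is $N\le2^{O(\sqrt M)}$. Checking it in time $N^{o(\log N)}$ would decide satisfiability in time $2^{o(M)}$, contradicting ETH.\qed
\end{proof}

The smallest cases are classical. The identities of $\K_2$ are the balanced ones. An identity holds in the semilattice $\J_2$ exactly when its sides involve the same letters. It holds in $\J_3$, a $2\times2$ rectangular band with $1$ adjoined, exactly when its sides have the same sequence of first occurrences of letters and the same sequence of last occurrences. Adding the algorithms of \citet{Chen20} and \citet{KV20} for $\K_3$, $\K_4$ and $\J_4$, we locate the boundary of tractability in both families.

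\begin{corollary}
Assuming ETH or $\mathsf{FPT}\ne\mathsf{W}[1]$, the problem \CI{\K_n} is in $\mathsf{P}$ if and only if $n\le4$. Assuming $\mathsf{P}\ne\mathsf{NP}$, the problem \CI{\J_n} is in $\mathsf{P}$ if and only if $n\le5$.\qed
\end{corollary}

We have not determined the exact complexity of \CI{\K_5}. Lemma~\ref{lem:conp} and Theorem~\ref{thm:k5} leave open both whether it is $\mathsf{coNP}$-complete and whether it can be solved in quasipolynomial time.

\end{document}
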